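# Group Consensus and Synthesis in Dynamic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *dynamic network* an adversary decides, round by round, which agents get to read the complete views of which others. The synthesis problem asks whether the agents have an algorithm that meets a given temporal specification against the adversary. For two agents it was recently shown that synthesis is decidable exactly when consensus can be solved repeatedly in bounded time. With three agents this criterion fails. We give the classification for any number of agents and every ω-regular adversary: synthesis is decidable if and only if *every group* of agents can repeatedly reach consensus among its own members in bounded time. When the communication graphs are public and chosen freely from a set, the condition says that in each graph any two agents are joined by a directed path, as conjectured by Bérard et al. The proof builds on the reduction principle of Ågotnes and Wáng, which expresses knowledge after information has been pooled as distributed knowledge beforehand.

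## 1 Introduction

*Distributed synthesis* asks for local programs, one for each agent, that together satisfy a specification whatever the inputs. The problem is undecidable in general [17]. For static architectures with finite messages, the decidable cases are those without an information fork [12]. In *dynamic networks* the links change from round to round under the control of a message adversary, and a message carries everything its sender knows. We would like to know what takes the place of the information fork here.

Two answers are known, both for two agents. Bérard et al. [3] assume that each round's graph is visible to both agents, and show that decidability depends on whether they can be cut off from each other indefinitely. For more agents they conjecture that synthesis is decidable exactly when, in every permitted graph, any two agents are connected by a directed path. Bollig et al. [7] drop the visibility assumption. For ω-regular adversaries that deliver at least one of the two messages in each round, they prove that synthesis is decidable exactly when consensus is repeatedly solvable in bounded time.

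It is tempting to expect the same for any number of agents. But suppose that agent 1 always broadcasts, and that agents 2 and 3 hear from nobody else. Consensus is trivial, while 2 and 3 reproduce the undecidable architecture of [17]. Nor is it enough to inspect pairs. Suppose that in each round the adversary lines up three agents, and each hears those before it. In any pair exactly one agent hears the other, and both know which, so every pair agrees in one round. We shall see that synthesis is nevertheless undecidable.

In this paper we prove that the right condition is *group consensus*: every group must be able to agree, repeatedly and in bounded time, on a proposal of one of its own members. Outsiders may relay messages but need not decide. The theorem holds for any number of agents and all ω-regular adversaries, whatever the agents observe about the graph beyond their incoming links. It covers both two-agent settings, and it proves the conjecture of [3] for visible graphs.

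Our starting point is the analysis of *resolution* by Ågotnes and Wáng [1]. A group resolves its knowledge when its members pool what they know. They show that the knowledge of a group after several resolutions is the earlier distributed knowledge of a larger group, found by a backward recursion δ. Their completeness proof then treats groups as agents in their own right. We use both ideas. Under group consensus, the backward recursion soon arrives at an initial segment of a ranking of the agents. Every view therefore has a normal form, consisting of an earlier pooled view of such a segment and a bounded amount of recent data. Taking the segments as players gives a hierarchical game, which we show how to solve.

For the converse we cannot rely on the shape of the indistinguishability graph, which is a path in [7] but has no such simple form here. We store the register of a machine as a winding number instead. This can be read off any chain of executions that witnesses the failure of consensus.

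Section 2 fixes the model. Section 3 introduces group consensus and the normal form. Section 4 proves the classification, and Section 5 discusses related work and remaining questions. Three auxiliary proofs are in the appendix.

## 2 Background

There are $n$ agents, and a *group* is a non-empty set of agents. We fix a finite set $\Gamma$ of *events*. An event $\gamma$ gives each agent $p$ a set $\mathrm{In}_p(\gamma)\ni p$ of agents that it hears, and an observation $o_p(\gamma)$ from which $\mathrm{In}_p(\gamma)$ can be recovered. The *graph* of $\gamma$ has an edge from $q$ to $p$ when $q\in\mathrm{In}_p(\gamma)$. Similar events are studied in epistemic logic in [2, 9].

Events are *public* if $o_p(\gamma)=\gamma$, as in [3], and *unacknowledged* if $o_p(\gamma)=\mathrm{In}_p(\gamma)$, as in [7]. Resolution by $G$ in the sense of [1] is the public event whose graph is a clique on $G$. An *adversary* is a non-empty set $A\subseteq\Gamma^\omega$. It is *oblivious* if $A=\Gamma^\omega$.

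Each agent $p$ has finite non-empty sets $X_p$ of inputs and $Y_p$ of outputs. A *history* is a sequence $(\gamma_1,x_1)(\gamma_2,x_2)\cdots$ of events and input tuples. It is *admissible* if $\gamma_1\gamma_2\cdots\in A$. Time $r$ is the end of round $r$. The *views* in a history are the terms
$$v_p^0=p,\qquad v_p^r=\big(o_p(\gamma_r),\ (q,x_{r,q},v_q^{r-1})_{q\in \mathrm{In}_p(\gamma_r)}\big).$$
We call the occurrences of initial views in such a term its *leaves*. The *pooled view* of a group $G$ is $v_G^r=(v_p^r)_{p\in G}$; it represents the distributed knowledge of $G$. We write $h\sim_p^r h'$ if $p$ has the same view at time $r$ in $h$ and $h'$. One function *determines* another on a set if any two elements that agree on the first agree on the second.

**Definition 1 (Synthesis).** An *algorithm* is a tuple of maps $f_p$ from views of $p$ to $Y_p$. Its *execution* on a history adds the outputs $f_p(v_p^r)$ to each round $r$. It *realizes* a specification if its executions on all admissible histories satisfy that specification. The problem $\mathrm{Synth}(A)$ asks, given the sets $X_p,Y_p$ and a formula of linear temporal logic (LTL) over events, inputs and outputs, whether some algorithm realizes the formula.

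We use the effective closure properties of ω-regular languages, the translation of LTL into deterministic parity automata, and the following results.

- **(F1)** It is decidable who wins a perfect-information game in which two players alternately choose letters from finite alphabets and the winning condition is ω-regular [8].
- **(F2)** In a parity game with finitely many priorities on a countable, finitely branching graph, the winner from a given vertex has a positional winning strategy [19].
- **(F3)** It is undecidable whether a finite set of Wang tiles can tile the plane, or equivalently all finite squares [4].
- **(F4)** A *machine* has finitely many control states and a positive integer register, initially 1. Each non-halting state and residue of the register modulo 6 prescribe a next state and a multiplier in $\{1,2,3,\frac12,\frac13\}$ that keeps the register integral. Halting is undecidable, since the register $2^i3^j$ simulates two counters [15].

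## 3 Group Consensus

For a group $G$ and times $s\le t$ of a history, define $\delta(G,s,t)$ backwards:
$$\delta(G,t,t)=G,\qquad \delta(G,s-1,t)=\bigcup_{p\in\delta(G,s,t)}\mathrm{In}_p(\gamma_s).$$
This set contains $G$ and grows when the interval is enlarged. For $r\le s\le t$ we have $\delta(G,r,t)=\delta(\delta(G,s,t),r,s)$. We say that $q$ *reaches* $p$ in $(s,t]$ if $q\in\delta(\{p\},s,t)$.

Let $w_G^{s,t}$ be the pooled view of $G$ at time $t-s$ in the history with its first $s$ rounds removed. It depends only on the rounds in $(s,t]$. The following is our form of the reduction principle of [1].

**Proposition 2 (Reduction).** Let $T=\delta(G,s,t)$.

1. The leaves of $w_G^{s,t}$ are the members of $T$, and substituting $v_q^s$ for each leaf $q$ gives $v_G^t$.
2. The view $v_G^t$ determines $w_G^{s,t}$, $T$ and $v_T^s$.
3. If $q\notin T$, then $v_G^t$ does not depend on the inputs of $q$ after time $s$.

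*Proof.* Clause 1 follows by induction on $t-s$. For clause 2, cut the terms at depth $t-s$. For clause 3, the input $x_{r,q}$ occurs in $v_G^t$ only if $q\in\delta(G,r-1,t)$, and this set is included in $T$ when $r>s$. ∎

### 3.1 Leaders and Common Knowledge

Regard the members of $A$ as histories with trivial inputs. Let $\approx_G^r$ be the transitive closure of $\bigcup_{p\in G}\sim_p^r$ on $A$. This is the relation for common knowledge in $G$ at time $r$.

**Definition 3 (Group consensus).** Let $d\ge1$ and $t\ge0$. A *leader* of a class of $\approx_G^{t+d}$ is an agent $q\in G$ that reaches every member of $G$ in $(t,t+d]$, in every sequence of the class. The group $G$ *agrees within $d$* if, for every $t$, each class of $\approx_G^{t+d}$ has a leader. The adversary has *group consensus* if each group agrees within some bound.

A group that agrees within $d$ also agrees within $d+1$, because classes are refined as time passes. So one bound can be chosen for all groups.

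The link between consensus and such leaders is familiar when $G$ consists of all agents [11, 16], and the usual argument works for any group. Let the members of $G$ have inputs in $\{\mathsf{wait},0,1\}$, and the others trivial inputs. A history *starts at $t$* if every member of $G$ receives $\mathsf{wait}$ up to time $t$ and a bit in round $t+1$.

**Lemma 4.** Suppose that some class of $\approx_G^{t+d}$ has no leader. Then there is a chain
$$h_0\sim_{p_1}^{t+d}h_1\sim_{p_2}^{t+d}\cdots\sim_{p_N}^{t+d}h_N$$
of admissible histories that start at $t$, with every $p_i\in G$, such that all bits are 0 in $h_0$ and all bits are 1 in $h_N$.

*Proof.* Use $\mathsf{wait}$ in every round other than $t+1$. Event sequences that are indistinguishable to an agent remain so when equipped with the same inputs. We can therefore move anywhere in the class while keeping the bits fixed. For each $q\in G$ in turn, move to a sequence in which $q$ fails to reach some $p\in G$, and change the bit of $q$. By Proposition 2(3), the view of $p$ is unchanged. ∎

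The chain rules out deciding by time $t+d$ on a common bit proposed by a member of $G$. Conversely, if each class has a leader, every member can identify the least leader of the actual class and adopt its bit. Thus $G$ agrees within $d$ exactly when it can solve consensus in $d$ rounds from any starting time.

### 3.2 Some Special Cases

An adversary has *bounded silence* if there is an $L\ge1$ such that, in each interval of $L$ rounds of each of its sequences, one of any two agents reaches the other.

**Proposition 5.** If events are public, group consensus is equivalent to bounded silence. If the adversary is also oblivious, both say that in each event any two agents are joined by a directed path in at least one direction.

*Proof.* See the appendix.

For oblivious adversaries with arbitrary observations, the refinement procedure of [11, 18] can be adapted to groups. Let $\mathrm{Anc}_\eta(q)$ consist of $q$ and all agents with a path to $q$ in the graph of $\eta$. Fix $G$ and put $\beta_0=\Gamma\times\Gamma$. Let $\beta_{k+1}$ be the equivalence generated by the pairs $(\gamma,\gamma')$ for which there are $\eta\in\Gamma$ and $q\in G$ such that

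- $\gamma,\gamma',\eta$ lie in one $\beta_k$-class, and
- $o_p(\gamma)=o_p(\gamma')$ for all $p\in\mathrm{Anc}_\eta(q)$.

The sequence decreases, so $\beta^G=\beta_{|\Gamma|}$ is a fixed point.

**Proposition 6.** Under $\Gamma^\omega$, the group $G$ agrees within some bound iff for every $\beta^G$-class there is a $q\in G$ that has a path to every member of $G$ in every event of the class.

*Proof.* See the appendix.

**Example 7.** Consider the six orders of three agents from the introduction, as unacknowledged events, and let $G=\{1,2,3\}$. Swapping two adjacent agents is invisible to the third agent $q$, and $\mathrm{Anc}_\eta(q)=\{q\}$ when $q$ is first in $\eta$. So all six orders form one class, and $G$ does not agree. If agent 3 is never first, the classes are $\{123,132\}$ and $\{213,231\}$. This smaller adversary has group consensus.

### 3.3 A Normal Form for Views

Throughout this subsection every group agrees within $d$. To avoid exceptions at the beginning, we put $nd$ dummy rounds before time 0, so that views start at time $-nd$. These rounds are the same in all histories, and in them everybody hears everybody. They give no information.

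A *ranking for stage $t$* of a history is an enumeration $q_1,\dots,q_n$ of the agents such that $q_i$ reaches $q_k$ in $(td,(t+1)d]$ whenever $i\le k$. A *ranked history* is an admissible history together with a ranking $\pi^t$ for each stage $t\ge-n$. For $t<0$ we require $\pi^t=1,\dots,n$.

Every admissible history has *canonical* rankings. For $t\ge0$, put $G_i=\{1,\dots,n\}\setminus\{q_1,\dots,q_{i-1}\}$, and let $q_i$ be the least leader of the $\approx_{G_i}^{(t+1)d}$-class of its event sequence.

In a ranked history, let $\pi^t|i$ be the list of the first $i$ agents of $\pi^t$, and let $S_i^t$ be the set of these agents. Define
$$I_i^t=\big(\pi^t|i,\ v_{S_i^t}^{td}\big),\qquad J_i^t=\big(I_1^{t-1},I_2^{t-2},\dots,I_i^{t-i}\big),$$
the latter for $t\ge0$. In $J_i^t$, larger groups are taken at earlier stages. Note that $J_i^0$ is constant.

**Lemma 8.** Let $T$ be a group with $|T|\ge i$.

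1. In every ranked history, $S_i^t\subseteq\delta(T,td,(t+1)d)$.
2. On canonically ranked histories, $v_T^{(t+1)d}$ determines $I_i^t$.

*Proof.* In a ranked history $h$, some $p\in T$ has position at least $i$ in $\pi^t$. Every member of $S_i^t$ reaches $p$, which gives clause 1.

Clause 2 is trivial for $t<0$. Let $t\ge0$, let $h,h'$ agree on $v_T^{(t+1)d}$, and choose $p$ as above for $h$. We show by induction on $k\le i$ that the two histories have the same $q_k$. By the induction hypothesis they have the same $G_k$. This group contains $p$, so their event sequences are in the same $\approx_{G_k}^{(t+1)d}$-class, and the same leader is selected. Finally, $h$ and $h'$ agree on $v_{S_i^t}^{td}$ by clause 1 and Proposition 2(2). ∎

**Definition 9 (Code).** Let $t\ge0$, $1\le\ell\le|G|$ and $r\ge(t+1-\ell)d$. In a given history, put
$$T_k=\delta(G,(t-k)d,r)\qquad(\ell-1\le k\le n).$$
Let $j$ be the least $k\ge\ell$ with $|T_k|\le k$; it exists because $|T_n|\le n$. The *code* for $(t,\ell,G,r)$ is $c=(j,w_G^{(t-j)d,r})$, and $j$ is its *level*.

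**Proposition 10 (Normal form).** With this notation:

1. In every ranked history, $v_G^r$ is obtained from $c$ by substituting views recorded in $I_j^{t-j}$.
2. On canonically ranked histories, $v_G^r$ determines $c$ and all $I_k^{t-k}$ with $\ell\le k\le j$.

*Proof.* We have $|T_{k-1}|\ge k$ for $\ell\le k\le j$. For $k=\ell$ this holds because $G\subseteq T_{\ell-1}$, and otherwise it follows from the minimality of $j$. Lemma 8(1) now gives
$$S_j^{t-j}\subseteq\delta\big(T_{j-1},(t-j)d,(t-j+1)d\big)=T_j.$$
Since $|T_j|\le j$, the two sets are equal. Clause 1 follows from Proposition 2(1).

By Proposition 2(2), $v_G^r$ determines all the sets $T_k$, hence $j$ and $c$. It also determines the pooled view of $T_{k-1}$ at time $(t-k+1)d$. For $\ell\le k\le j$, that view determines $I_k^{t-k}$ by Lemma 8(2). ∎

## 4 The Classification

**Theorem 11.** Let $A$ be an ω-regular adversary for any number of agents. Then $\mathrm{Synth}(A)$ is decidable if and only if $A$ has group consensus.

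We prove more in both directions. Undecidability holds for safety formulas that do not mention events, and it does not require $A$ to be ω-regular. Decidability holds for all ω-regular specifications, by one procedure that takes an automaton for $A$ as part of its input.

### 4.1 Undecidability

The first case is a version of the argument of Pnueli and Rosner [17].

**Lemma 12.** If $A$ does not have bounded silence, then $\mathrm{Synth}(A)$ is undecidable.

*Proof.* There are agents $p,q$ and arbitrarily long intervals, in sequences of $A$, in which neither reaches the other. Given a set of Wang tiles, let both agents receive bits and output tiles. Let $s_p,s_q$ be the first rounds in which they receive 1. Whenever the rounds mentioned exist, the specification requires the following.

1. From round $s_p$ on, consecutive outputs of $p$ match horizontally.
2. If $s_q=s_p$, the two agents give equal outputs from that round on.
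3. If $s_q=s_p+1$, then from round $s_q$ on the tile of $q$ fits on top of the tile of $p$.

This is an LTL safety property. Given a tiling $\tau$ of the plane, it is realized by letting $p$ output $\tau(r,s_p)$ in each round $r\ge s_p$, and likewise for $q$.

Conversely, take a realizing algorithm. Fix a sequence of $A$ in which neither agent reaches the other in $(s,s+2N]$. Give each agent a single 1, in a round of $(s,s+N]$. By Proposition 2(3), up to time $s+2N$ neither agent's outputs depend on when the other receives its 1.

For $s<k\le s+N<r\le s+2N$, let $\tau(r,k)$ be the output of $p$ in round $r$ when $s_p=k$. By requirement 2, it is also the output of $q$ when $s_q=k$. Requirements 1 and 3 make $\tau$ a tiling of an $N\times N$ square. Since $N$ is arbitrary, the result follows from (F3). ∎

**Lemma 13.** If $A$ has bounded silence but not group consensus, then $\mathrm{Synth}(A)$ is undecidable.

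*Proof.* Let $L$ bound silence, let $G$ agree within no bound, and put $M=7L$. Given a machine as in (F4), we write a specification that is realizable iff the machine does not halt.

**The specification.** Inputs are as in Lemma 4. A member of $G$ outputs either a blank or a triple $(\kappa,\rho,\theta)$. Here $\kappa$ is a control state, $\rho$ is a residue modulo 6, and $\theta$ is a multiple of $1/100$ on the circle $\mathbb R/6\mathbb Z$. Write $\|\cdot\|$ for the distance to 0 on this circle.

Only executions that start at some time $t$ are constrained. After time $t$, the members of $G$ must output triples exactly in the rounds $r_k=t+(k+1)M$, $k\ge0$. For all $k$ and all $p,q\in G$ we require the following.

1. All members output the same pair $(\kappa_k,\rho_k)$ in round $r_k$. The state $\kappa_0$ is initial, $\rho_0=1$, no $\kappa_k$ is halting, and $\kappa_{k+1}$ is the state prescribed by $(\kappa_k,\rho_k)$. We write $a_k/b_k$ for the prescribed multiplier in lowest terms.
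2. $\|\theta_{k,p}-\theta_{k,q}\|\le1/10$.
3. $\|b_k\theta_{k+1,p}-a_k\theta_{k,p}\|\le1/10$.
4. If all starting bits are 0, then $\theta_{k,p}=0$. If all are 1, then $\theta_{k,p}=\rho_k$.
5. $\theta_{0,p}$ lies in the arc $[0,1]$.

Apart from the starting bits, these conditions compare only rounds at distance at most $M$. They form an LTL safety property.

**If the machine does not halt.** Let $m_k\le3^k$ be its register after $k$ steps. The members of $G$ run the midpoint algorithm of [10]. Each starts with its bit as its value. After every $L$ rounds, it considers the values held at the beginning of these rounds by the members of $G$ that have reached it during them. It adopts the midpoint of the least and the greatest.

Suppose that all values lie in $[u,u']$. By bounded silence, any two members receive a common value $x$. Both midpoints then lie in $[(u+x)/2,(x+u')/2]$. So the smallest intervals containing the values are nested, and their length is at least halved every $L$ rounds. In round $r_k$ it is at most $128^{-(k+1)}$.

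Let $z_{k,p}$ be the value of $p$ in round $r_k$. The agent outputs the state of the machine after $k$ steps, the residue of $m_k$, and $m_kz_{k,p}$ rounded down to a multiple of $1/100$ and taken modulo 6. Requirements 1, 4 and 5 hold. The distance in requirement 2 is at most $1/128+1/100$. Since $b_km_{k+1}=a_km_k$, the distance in requirement 3 is at most
$$a_km_k|z_{k+1,p}-z_{k,p}|+\tfrac3{100}\le\tfrac3{128}+\tfrac3{100}<\tfrac1{10}.$$

**If the specification is realized.** Fix $K$. Since $G$ does not agree within $(K+1)M$, Lemma 4 gives a starting time and a chain $h_0,\dots,h_N$ whose links hold up to round $r_K$. By requirement 1, for $k\le K$ the pair $(\kappa_k,\rho_k)$ is constant along the chain.

For $1\le i\le N$, let $\theta_k^i$ be the point that $p_i$ outputs in round $r_k$ of both $h_{i-1}$ and $h_i$. Then $\theta_k^1=0$ and $\theta_k^N=\rho_k$. Consecutive points occur in one execution, so they are at distance at most $1/10$. Lift them to real numbers $\lambda_k^i$ with $\lambda_k^1=0$ and $|\lambda_k^{i+1}-\lambda_k^i|\le1/10$.

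The endpoint $\lambda_k^N$ is an integer congruent to $\rho_k$ modulo 6. By requirement 5 the lift for $k=0$ stays in $[0,1]$, so $\lambda_0^N=1$.

For $k<K$ consider the numbers $b_k\lambda_{k+1}^i-a_k\lambda_k^i$ as $i$ increases. They start at 0, change by at most $6/10$ in each step, and stay within $1/10$ of $6\mathbb Z$. Hence they stay within $1/10$ of 0. The last one is an integer, so
$$\lambda_{k+1}^N=\frac{a_k}{b_k}\,\lambda_k^N.$$
By induction, $(\kappa_k,\lambda_k^N)$ is the configuration of the machine after $k$ steps, for every $k\le K$. No $\kappa_k$ is halting and $K$ was arbitrary, so the machine does not halt. ∎

### 4.2 Decidability

We first solve an auxiliary class of games. We then use the normal form to translate synthesis into that class.

#### Ranked Games

In a ranked game each player knows at least as much as the players below it. In a single move, a player may also acquire the whole previous view of a player above it.

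**Definition 14 (Ranked game).** A *ranked game* for $n$ players has a finite alphabet $B$, finite non-empty sets $Z_1,\dots,Z_n$ with product $Z$, and an ω-regular set $W\subseteq(Z\times B)^\omega$. Each letter $b$ gives player $i$ an observation $e_i(b)$ and an index $j_i(b)\ge i$. We require that

- $e_i(b)$ determines $j_i(b)$ and, for $i>1$, also $e_{i-1}(b)$;
- $j_1(b)\le\cdots\le j_n(b)=n$.

The information of player $i$ after a word is the term defined by
$$U_i(\varepsilon)=*,\qquad U_i(ub)=\big(e_i(b),\,U_{j_i(b)}(u)\big).$$
A *strategy* is a tuple of maps $g_i$ from terms to $Z_i$. Its play on $b_1b_2\cdots$ is $(z_0,b_1)(z_1,b_2)\cdots$, where $z_t=(g_i(U_i(b_1\cdots b_t)))_i$. It *wins* if all its plays are in $W$.

By induction on words, $U_k$ determines $U_i$ whenever $i\le k$.

**Lemma 15.** It is decidable whether a ranked game has a winning strategy.

*Proof.* We use induction on $n$. All information depends only on the letters $e_n(b)$. We may therefore replace $B$ by $e_n(B)$, and $W$ by the ω-regular set of plays all of whose preimages lie in $W$. Now $U_n(u)$ determines $u$. For $n=1$, apply (F1).

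Let $n>1$. Take a deterministic parity automaton for $W$, with state set $Q$ and initial state $\sigma_0$. We define a game for $n-1$ players over the alphabet $B\times Q$ by
$$j_i'(b,\sigma)=\min(j_i(b),n-1),\qquad e_i'(b,\sigma)=\begin{cases}(e_i(b),\sigma)&\text{if }j_i(b)=n,\\ (e_i(b),\bot)&\text{otherwise.}\end{cases}$$
Both requirements of Definition 14 are preserved. The players keep their outputs, and player $n-1$ additionally outputs a table $\tau:Q\to Z_n$.

A play on $(b_1,\hat\sigma_0)(b_2,\hat\sigma_1)\cdots$ induces a play of the original game and a run $\sigma_0\sigma_1\cdots$ as follows. The tuple $z_t$ is completed by taking $\tau_t(\sigma_t)$ as the output of player $n$, and $\sigma_{t+1}$ is the successor of $\sigma_t$ on $(z_t,b_{t+1})$. Call the play *honest* if $\hat\sigma_t=\sigma_t$ for all $t$. The new winning condition is that the play is not honest or the induced play is in $W$. This is ω-regular. We show that the two games are equivalent.

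Suppose that $g'$ wins the new game. Under $g'$, each $u\in B^*$ has a unique honest annotation $\hat u$. For $i<n$, the term $U_i(u)$ determines $U_i'(\hat u)$, by induction on $u$. Indeed, for a word $ub$ with $j_i(b)<n$ the induction hypothesis applies. If $j_i(b)=n$, then $U_i(ub)$ determines $u$, and hence $\hat u$ and the next honest annotation. So the players below $n$ can follow $g'$. Player $n$ knows $u$ and can compute the required table entry. This strategy wins the original game.

Conversely, suppose that $g$ wins the original game. Extend each $g_i$ arbitrarily to all terms built from $*$ and observations. Consider the following parity game between Eve and Adam.

- A position is $(\mu_1,\dots,\mu_{n-1},\sigma)$, where the $\mu_i$ are terms of equal depth and $\sigma\in Q$. Its priority is that of $\sigma$. The initial position is $(*,\dots,*,\sigma_0)$.
- Eve chooses any term $\mu_n$ of that depth. This fixes $z=(g_i(\mu_i))_{i\le n}$.
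- Adam chooses $b\in B$. The next position consists of the terms $(e_i(b),\mu_{j_i(b)})$ for $i<n$ and the successor of $\sigma$ on $(z,b)$.

Eve wins by always choosing $U_n(u)$, where $u$ is the word chosen by Adam so far. By (F2) she has a positional winning strategy $\xi$. The term it chooses need not be the true view of player $n$.

For words $\hat u$ over $B\times Q$, define $\bar\mu=(\mu_1,\dots,\mu_{n-1})$ by $\mu_i(\varepsilon)=*$ and
$$\mu_i(\hat u(b,\sigma))=\begin{cases}(e_i(b),\ \mu_{j_i(b)}(\hat u))&\text{if }j_i(b)<n,\\ (e_i(b),\ \xi(\bar\mu(\hat u),\sigma))&\text{if }j_i(b)=n.\end{cases}$$
By induction, $U_i'$ determines $\mu_i$. In the second case player $i$ receives $\sigma$ and $U_{n-1}'(\hat u)$, and the latter determines every $U_k'(\hat u)$, hence $\bar\mu(\hat u)$.

Let player $i$ output $g_i(\mu_i)$, and let player $n-1$ add the table $\sigma\mapsto g_n(\xi(\bar\mu,\sigma))$. Every honest play then follows a play of $\xi$, so its induced play is in $W$. ∎

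#### The Game of a Specification

Fix an ω-regular adversary under which every group agrees within $d$, and an ω-regular specification $\varphi$. We construct a ranked game in which player $i$ stands for the first $i$ agents of the ranking.

A ranked history is encoded by the word $b_1b_2\cdots$ in which $b_{t+1}$ lists the rounds in $((t-n)d,(t+1)d]$ and the rankings $\pi^{t-n+1},\dots,\pi^t$. Let $B$ be the finite set of all lists of $(n+1)d$ rounds and $n$ enumerations of the agents. From $b_{t+1}$, without knowing $t$, we can compute

- for each $\ell\le n$, the list $\pi^{t+1-\ell}|\ell$ and the code $c_\ell$ for $(t,\ell,S_\ell^{t+1-\ell},(t+1-\ell)d)$;
- for each agent $p$ and $1\le m\le d$, the code $c_{p,m}$ for $(t,1,\{p\},td+m)$.

These computations make sense for every letter of $B$, and only finitely many codes arise. Let $e_i(b)$ consist of the lists and codes in the first item for $\ell\le i$. Let $j_i(b)$ be the greatest level among $c_1,\dots,c_i$. The requirements of Definition 14 hold, since $c_i$ has level at least $i$.

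Each player outputs a table that assigns an element of $Y_p$ to every triple $(p,m,c)$ with $c$ a code. A pair $(z,b)$ then yields $d$ rounds of an execution. We take the last $d$ rounds of $b$. In the $m$-th of them, $p$ outputs the entry at $(p,m,c_{p,m})$ in the table of player $j$, where $j$ is the level of $c_{p,m}$.

A play is winning if its letters do not encode a ranked history, or if the resulting execution satisfies $\varphi$. This condition is ω-regular. Apart from membership in $A$, being an encoding requires only correct dummy rounds and initial rankings, agreement between consecutive letters, and the ranking property within each letter.

The game does not require the rankings to be canonical. Its winning condition therefore never has to compute common knowledge.

#### From Ranked Games to Algorithms

For a ranked history, write $U_i^t=U_i(b_1\cdots b_t)$.

**Lemma 16.** On all ranked histories, $U_i^t$ determines $J_i^t$. On canonically ranked histories, $J_i^t$ determines $U_i^t$.

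*Proof.* We use induction on $t$. For $t=0$ both are constant. For the step, let $k_\ell$ be the level of $c_\ell$ in $b_{t+1}$, and let $j=\max_{\ell\le i}k_\ell$. Recall that
$$U_i^{t+1}=(e_i(b_{t+1}),U_j^t),\qquad J_i^{t+1}=(I_\ell^{t+1-\ell})_{\ell\le i}.$$

For the first claim, $U_j^t$ determines $J_j^t$, which contains $I_{k_\ell}^{t-k_\ell}$ for each $\ell\le i$. By Proposition 10(1), this and $c_\ell$ give the pooled view in $I_\ell^{t+1-\ell}$. The list in $I_\ell^{t+1-\ell}$ is part of $e_i(b_{t+1})$.

For the second claim, Proposition 10(2) shows that $I_\ell^{t+1-\ell}$ determines $c_\ell$ and every $I_k^{t-k}$ with $\ell\le k\le k_\ell$. The intervals $[\ell,k_\ell]$ for $\ell\le i$ cover $[1,j]$. So $J_i^{t+1}$ determines $e_i(b_{t+1})$ and $J_j^t$, and the latter determines $U_j^t$. ∎

**Lemma 17.** The specification $\varphi$ is realizable iff its ranked game has a winning strategy.

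*Proof.* Let $f$ realize $\varphi$. From $U_j^t$, player $j$ recovers $t$, which is the depth of the term, and then $I_j^{t-j}$, by Lemma 16. For each $(p,m,c)$ with $c$ of level $j$, it substitutes the recorded views into $c$ and enters the value of $f_p$ on the result. Entries for which this is undefined are arbitrary. By Proposition 10(1), on every ranked history the resulting execution is that of $f$. So the strategy wins.

Conversely, let $g$ win. Equip each admissible history with its canonical rankings. The view $v_p^{td+m}$, where $1\le m\le d$, determines $t$ and $m$. By Proposition 10(2) with $\ell=1$, it determines $c_{p,m}$, its level $j$, and $J_j^t$. By Lemma 16 it determines $U_j^t$. Hence
$$f_p(v_p^{td+m})=g_j(U_j^t)(p,m,c_{p,m})$$
is well defined on the views of admissible histories. Each execution of $f$ on such a history is produced by a play of $g$ that encodes a ranked history. It therefore satisfies $\varphi$. ∎

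*Proof of Theorem 11.* If $A$ has group consensus, apply Lemmas 15 and 17. Otherwise apply Lemma 12 or Lemma 13. ∎

The following makes the decision procedure uniform in $A$.

**Proposition 18.** Given an automaton for an adversary with group consensus, one can compute a bound within which every group agrees.

*Proof.* See the appendix.

Propositions 5 and 6 turn Theorem 11 into explicit tests.

**Corollary 19.** For an oblivious adversary with public events, synthesis is decidable iff in every event any two agents are joined by a directed path in at least one direction. For oblivious adversaries with arbitrary observations, there is an algorithm that tells whether synthesis is decidable.

## 5 Discussion

Ågotnes and Wáng [1] ask under what circumstances pooled knowledge turns into common knowledge. Theorem 11 shows that a condition of this kind marks the boundary of decidable synthesis. In every group, a recent view of some member must become common knowledge in that group within bounded time.

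The closest work is that of Bollig et al. [7]. The connection between synthesis and consensus is theirs, as are the ideas of obtaining a delayed hierarchy from an agreed broadcaster and of spreading a counter over many executions. They bound components of the two-agent view graph by retractions, and encode counters as proportions of edges on a path. For arbitrarily many agents, the staggered tuples $J_i^t$ and the winding numbers take the place of these two constructions. Homotopy was used earlier, in a different way, to prove that wait-free task solvability is undecidable [13].

Eliminating the best-informed player is the classical method for hierarchical systems [17, 14, 12]. Berwanger, Mathew and van den Bogaard [6] let auxiliary players stand for positions in a changing hierarchy, with finite observations in each round. Berwanger, Doyen and Soullard [5] allow whole views to be transferred, with a single active player. Lemma 15 handles several active players, transfers of whole views and arbitrary ω-regular objectives together.

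Several questions remain. Our procedure determinizes an automaton for each player, and we have not established tight complexity bounds. We have not shown that a realizable specification always has a finite-state realization. Finally, for general ω-regular adversaries the search in Proposition 18 confirms group consensus when it holds, but it does not detect its failure.

## Appendix: Some Proofs

Here inputs are trivial, and we apply $\sim_p$ and $\approx_G$ to finite event words of equal length. For two such words, the set $E_r$ of agents that cannot distinguish them at time $r$ satisfies
$$E_0=\{1,\dots,n\},\qquad E_r=\{p : o_p(\gamma_r)=o_p(\gamma_r'),\ \mathrm{In}_p(\gamma_r)\subseteq E_{r-1}\}.\tag{$\dagger$}$$

**Proof of Proposition 5.** Agreement of all pairs implies bounded silence. Conversely, let $L$ bound silence. In any $L$ rounds, a group $H$ with at least two members has a subset of size $|H|-1$ such that each member of $H$ is reached by a member of the subset. Working backwards through $|G|-1$ such intervals gives one member that reaches all of $G$. With public events, the sequences in a class of $\approx_G^r$ share their first $r$ events. So this member is a leader, and $G$ agrees within $nL$.

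Now let the adversary be oblivious. If two agents have no path between them in $\gamma$, then $\gamma^\omega$ has unbounded silence. Otherwise, any $n|\Gamma|$ rounds contain $n$ occurrences of one event, and these suffice to traverse any simple path in its graph. ∎

**Proof of Proposition 6.** Let $C$ be a $\beta^G$-class. We show by induction on $r$ that $u\gamma^r\approx_G u\gamma'^r$ for all words $u$ and all $\gamma,\gamma'\in C$. The case $r=0$ is trivial. For the step it suffices to consider a generating pair, with witnesses $\eta\in C$ and $q\in G$. Then
$$u\gamma\gamma^r\ \approx_G\ u\gamma\eta^r\ \sim_q\ u\gamma'\eta^r\ \approx_G\ u\gamma'\gamma'^r.$$
The outer links come from the induction hypothesis. The middle one holds because the agents in $\mathrm{Anc}_\eta(q)$ cannot distinguish $u\gamma$ from $u\gamma'$, and under $\eta$ they hear only one another. If $G$ agrees within $d$, the words $\gamma^d$ with $\gamma\in C$ thus have a common leader. This agent has the required paths.

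For the converse we make two observations.

(a) Deleting the same round from two words preserves $\sim_p$. Indeed, each update in $(\dagger)$ is monotone and maps a set to a subset of itself. Moreover, an agent that reaches another after the deletion also does so before it. In particular, it suffices to find leaders for the starting time 0.

(b) Let $C$ be a $\beta_k$-class, let $u,u'\in C^{r+n}$, and let $u\sim_q u'$ with $q\in G$. Then $u$ and $u'$ have $\beta_{k+1}$-related letters at each of the first $r$ positions. To see this, consider the $n+1$ nested non-empty sets $\delta(\{q\},s,r+n)$ in $u$, for $r\le s\le r+n$. Two consecutive ones coincide, across some event $\eta\in C$. That set is closed under predecessors in $\eta$, so it contains $\mathrm{Anc}_\eta(q)$. By Proposition 2(2), these agents have equal views at time $r$ in $u$ and $u'$. Hence they make equal observations in the first $r$ rounds.

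Put $d_{|\Gamma|}=n$ and $d_k=|\Gamma|d_{k+1}+n$. We prove the following by downward induction on $k$: if $C$ is a $\beta_k$-class and $H\subseteq C^{d_k}$ is connected under $\bigcup_{p\in G}\sim_p$, then one member of $G$ reaches all of $G$ in every word of $H$.

For $k=|\Gamma|$, take the agent provided by the hypothesis. The set of agents it has reached grows in each round until it contains $G$.

For smaller $k$, observation (b) shows that the $\beta_{k+1}$-class at each of the first $|\Gamma|d_{k+1}$ positions is constant on $H$. Some class occupies at least $d_{k+1}$ of these positions. Keep $d_{k+1}$ of them and delete all other rounds. By (a), the induction hypothesis applies to the resulting set, and the agent it provides also works for $H$.

The case $k=0$ shows that $G$ agrees within $d_0$. ∎

**Proof of Proposition 18.** We first show that the classes of $\approx_G^r$ have diameter bounded independently of $r$. Let every group agree within $d$, and write $r=td+m$ with $1\le m\le d$. By Proposition 10, two canonically ranked histories are $\sim_p^r$-related iff they have the same code $c_{p,m}$ and the same $J_j^t$, where $j$ is the level of that code. Label such a link by $p$ and the code. The number of possible labels is bounded by a constant $K$.

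We claim that a shortest chain whose members share $J_i^t$ has at most $(K+1)^{n+1-i}$ members. Two of its links cannot carry the same label of level at most $i$, since all their endpoints would be $\sim_p^r$-related and the chain could be shortened. Cutting at the links of level at most $i$ therefore leaves at most $K+1$ shortest chains. If $i=n$, each is a single history. Otherwise the members of each share $J_{i+1}^t$. The claim follows by downward induction on $i$. All members of any chain share $J_1^t$, so the diameter is less than $(K+1)^n$.

Now enumerate the pairs $(d,N)$ of positive integers. For each group $G$, let $R_G^N$ be the $N$-fold composition of $\bigcup_{p\in G}\sim_p$ on the prefixes of $A$. Test whether

- $R_G^N$ is transitive, and
- for every prefix $u$ of length at least $d$, some $q\in G$ reaches all of $G$ in the last $d$ rounds of every word $R_G^N$-related to $u$.

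The prefixes of $A$ form a regular language, and by $(\dagger)$ each $\sim_p$ is recognized by a finite automaton reading two words in parallel. Both tests can thus be carried out by products, projections and complementation of finite automata.

If the tests succeed for all groups, then $R_G^N$ equals $\approx_G$ and every group agrees within $d$. By the diameter bound, they succeed for some pair. ∎
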